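\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\R}{{\mathcal R}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\st}{\mid}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Hierarchies of two-cardinal ideals]{A short proof of the hierarchy theorem for two-cardinal ideal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cody and White proved that sets which are positive for iterates of the two-cardinal ineffability and Ramsey operators reflect almost everywhere, that the resulting hierarchies are proper, and that Baumgartner's theorem on indescribable homogeneous sets extends to the two-cardinal ineffability hierarchy. We give a short direct proof of these results. It is based on one lemma about gluing local counterexamples, and it uses no universal formulas, no normality theorems and no separate arguments for zero, successor and limit stages of the iteration.
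\end{abstract}

\subjclass[2020]{Primary 03E55; Secondary 03E05}

\maketitle

\section{Introduction}

Many large cardinal properties assert that every coloring of a certain kind has a large homogeneous set. If ``large'' is taken to mean positive for a given ideal, such a property becomes an operator $\O$ on ideals: a set is $\O(K)$-positive when each of its colorings has a $K$-positive homogeneous set. Baumgartner \cite{Bau75,Bau77} studied the operator arising from ineffability and Feng \cite{Feng} the one arising from Ramseyness. The interaction of their iterates with transfinite indescribability was investigated by Cody \cite{Cody} and by Cody and Holy \cite{CH}.

Cody and White \cite{CW} carried this theory over to $P_\kappa A$. Let $\O$ be their Ramsey operator $\R$ or Kamo's ineffability operator $\I$ \cite{Kamo}, and let $\xi<\kappa$ and $\alpha<|A|^+$. Their hierarchy theorem \cite[Theorem 3.13]{CW} says that a set which is positive for $\O^\alpha(\Pi^1_\xi(\kappa,A))$ has the corresponding property below almost every $x\in P_\kappa A$, where ``almost every'' refers to the next ideal in the hierarchy. It follows that the hierarchy is proper \cite[Corollary 3.14]{CW}. A companion result \cite[Theorem 3.15]{CW} provides, for the operator $\I$, local homogeneous sets which are large with respect to all of the indescribability ideals at once. In this article we reprove all three, as Theorem \ref{theorem_reflection}, Corollary \ref{corollary_proper} and Theorem \ref{theorem_baumgartner}.

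The proof of the hierarchy theorem in \cite{CW} is an induction with three cases, each with its own prerequisites. The base case uses a $\Pi^1_{\xi+1}$ definition of $\Pi^1_\xi$-indescribability, together with an extension of a theorem of Abe \cite{Abe98} deriving indescribability from ineffability. The successor case uses weak clubs, strong normality and a characterization of $\R$ by lists. The limit case uses diagonal intersections and the calculus of canonical functions. The companion result needs another three-case induction, whose base case is taken from \cite{Abe05}.

We replace all of this by one observation. At any stage of the iteration, a set is small either because some sentence fails to reflect to it, or because some coloring has no homogeneous set that is large at some earlier stage. The sentence, or the coloring \emph{together with the earlier stage}, fits into one entry of a list. So a single application of ineffability glues local reasons for smallness into a global one (Lemma \ref{lemma_gluing}). Each of the two theorems then takes a few lines. Since only lists are homogenized in the gluing, the exceptional set in Theorem \ref{theorem_reflection} belongs to an ideal of the ineffability hierarchy even when $\O=\R$, which is slightly more than is asserted in \cite{CW}.

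The idea of making local counterexamples cohere goes back to Baumgartner \cite{Bau75}, and our use of the glued coloring is that of the successor steps in \cite{CW}, which in turn follow \cite{Feng} and \cite{CH}. What is added here is that this step, suitably formulated, does the work of all the cases in both theorems and needs none of the supporting theory.

\section{Two-cardinal ideal operators and coherent sequences}

\subsection{The ineffability and Ramsey operators}

Throughout, $\kappa$ is inaccessible and $A$ is a set of ordinals with $\kappa\subseteq A$. This is the intended setting of \cite{CW}; see Remark \ref{remark_hypotheses}. For $x\in P_\kappa A\cup\{A\}$ let $\kappa_x=|x\cap\kappa|$, write $y\prec x$ if $y\subseteq x$ and $|y|<\kappa_x$, and put
\[P_x=P_{\kappa_x}x=\{y\st y\prec x\}.\]
Thus $P_A=P_\kappa A$. A subset of $P_A$ is \emph{bounded} if it is not $\subseteq$-cofinal, and $I_{\kappa,A}$ is the ideal of bounded sets. For each $w\in P_A$ the set $\{x\in P_A\st w\not\prec x\}$ is bounded. Hence any finitely many elements of $P_A$ have a $\prec$-upper bound in any given unbounded set.

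By an \emph{ideal} we mean a possibly improper ideal $K\supseteq I_{\kappa,A}$ on $P_A$. We write $K^+$ for the collection of its positive sets and $K^*$ for its dual filter. Positive sets are unbounded, and they remain positive when a bounded set is removed.

\begin{definition}
Suppose $X\subseteq P_A$.
\begin{enumerate}
\item An \emph{$\I$-coloring} of $X$, or a \emph{list} on $X$, is a function $c$ on $X$ with $c(x)\subseteq P_x$. A set $H\subseteq X$ is \emph{homogeneous} for $c$ if $c(y)=c(x)\cap P_y$ whenever $y\prec x$ are in $H$.
\item An \emph{$\R$-coloring} of $X$ is a function $c$ on the nonempty finite $\prec$-increasing sequences from $X$ such that $c(x_1,\ldots,x_n)\prec x_1$. (In the degenerate case $\kappa_{x_1}=0$ the value is $\emptyset$.) A set $H\subseteq X$ is \emph{homogeneous} for $c$ if the value of $c$ on a sequence from $H$ depends only on its length.
\end{enumerate}
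For $\O\in\{\I,\R\}$ and an ideal $K$, let $\O(K)$ consist of those $X$ which have an $\O$-coloring with no homogeneous set in $K^+$. Let $\O^0(K)=K$ and $\O^{\eta+1}(K)=\O(\O^\eta(K))$, and take unions at limits.
\end{definition}

These operators are called $\I_\prec$ and ${\mathcal R}am_\prec$ in \cite{CW}. Colorings can be restricted to subsets, and colorings of two disjoint sets have a common extension, so $\O(K)$ is an ideal. It contains $K$ and is monotone in $K$. Notice that for every ordinal $\eta$,
\begin{equation}\label{eqn_iteration}
\O^\eta(K)=K\cup\bigcup_{\delta<\eta}\O(\O^\delta(K)).
\end{equation}

\begin{lemma}\label{lemma_comparison}
For every ideal $K$ and ordinal $\eta$ we have $\I^\eta(K)\subseteq\R^\eta(K)$.
\end{lemma}

\begin{proof}
By monotonicity it suffices to treat $\eta=1$. Let $c$ be a list on a set $T\in\R(K)^+$. For $y\prec x$ in $T$, let $d(y,x)$ be an element of $c(y)\mathbin{\triangle}(c(x)\cap P_y)$ if there is one, and let all other values of the $\R$-coloring $d$ be $\emptyset$. Take $H\in K^+$ homogeneous for $d$, with value $z$ on pairs. Then $\{x\in H\st z\in c(x)\}$ and $\{x\in H\st z\notin c(x)\}$ are both homogeneous for $c$, and one of them is in $K^+$.
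\end{proof}

\subsection{Coherent sequences}

For $x\in P_A\cup\{A\}$ let $W_x=V_{\kappa_x}(\kappa_x,x)$. Here $V_0(\mu,x)=x$ and $V_{\gamma+1}(\mu,x)=V_\gamma(\mu,x)\cup[V_\gamma(\mu,x)]^{<\mu}$, with unions at limits. Call $x$ \emph{good} if $x\cap\kappa$ is an inaccessible cardinal. In that case $W_x$ is the closure of $x$ under the formation of sets of size less than $\kappa_x$. In particular, it includes $P_x$ and $V_{\kappa_x}$ and is closed under finite tuples. Moreover $(\kappa_x,x)$ then satisfies our assumptions on $(\kappa,A)$, so all of our definitions apply to it.

The next lemma says that lists may be allowed to have entries contained in $W_x$. The coding involved is standard (compare \cite[Lemma 1.3]{Abe98} and \cite[Section 3]{Kamo}), but we give a direct proof.

\begin{lemma}\label{lemma_coherence}
Suppose $K$ is an ideal, $T\in\I(K)^+$, and $R_x\subseteq W_x$ for each good $x\in T$. Then there is a set $H\subseteq T$ in $K^+$, consisting of good points, on which the $R_x$ \emph{cohere}: the set $R=\bigcup_{x\in H}R_x$ satisfies $R\cap W_x=R_x$ for all $x\in H$. Finitely many such sequences can be made to cohere on the same $H$.
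\end{lemma}

\begin{proof}
The last assertion follows by considering $\bigcup_{i<n}\{i\}\times R^i_x$. Since $|W_A|=|A|^{<\kappa}$, we may fix an injection $b:W_A\to P_A$. For $z\in P_A$ choose $F(z)\in P_A$ which includes as subsets
\begin{enumerate}
\item[(i)] an ordinal greater than $\omega$, $\sup(z\cap\kappa)$ and $2^{|z|}$,
\item[(ii)] $b(a)$ for every $a\in z$, and
\item[(iii)] $b(u)$ for every $u\in[W_A]^{<\kappa}$ such that $\bigcup b[u]\subseteq z$.
\end{enumerate}
This is possible because (iii) concerns at most $2^{2^{|z|}}<\kappa$ sets $u$. Say that $x\in P_A$ is \emph{closed} if $\kappa_x>0$ and $F(z)\prec x$ for all $z\prec x$.

Suppose $x$ is closed. Applying (i) to $\emptyset$ and to singletons shows that $\kappa_x>\omega$ and $x\cap\kappa=\kappa_x$. Applying it to all $z\in[\kappa_x]^{<\kappa_x}$ then shows that $x$ is good. The set $\{u\in W_x\st b(u)\prec x\}$ includes $x$ by (ii), and it is closed under the formation of sets of size less than $\kappa_x$ by (iii) and the regularity of $\kappa_x$. Hence $b[W_x]\subseteq P_x$.

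We may assume that $\kappa_x>0$ for all $x\in T$. Define a list on $T$ as follows. If $x$ is closed, let $c(x)=b[R_x]$. Otherwise let $c(x)=\{z\}$, where $z\prec x$ and $F(z)\not\prec x$. Take $H\in K^+$ homogeneous for $c$. If some $y\in H$ is not closed and $c(y)=\{z\}$, then every $x\in H$ with $y\cup F(z)\prec x$ satisfies $z\in c(x)$ and $F(z)\prec x$, and so must be closed. Thus, after removing a bounded set, all members of $H$ are closed.

Finally, suppose $x,y\in H$ and $u\in R_y\cap W_x$. Choose $w\in H$ with $x,y\prec w$. Then $b(u)\in c(y)\cap P_x\subseteq c(w)\cap P_x=c(x)$, so $u\in R_x$.
\end{proof}

\begin{remark}\label{remark_clubs}
Every club $C\subseteq P_A$ belongs to $\I(I_{\kappa,A})^*$. Indeed, in the proof above we may require $z\subseteq F(z)\in C$. Each closed $x$ is then the union of the directed family $F[P_x]\subseteq C$ of size less than $\kappa$, so $x\in C$. Hence $C$ meets every $T\in\I(I_{\kappa,A})^+$.
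\end{remark}

\section{Reproving results of Cody and White}

\subsection{Transfinite indescribability}

We use Bagaria's classes of second-order formulas \cite{Bag}. The $\Pi^1_0$ and $\Sigma^1_0$ formulas are those without second-order quantifiers. A $\Pi^1_{\xi+1}$ formula is a $\Sigma^1_\xi$ formula preceded by finitely many universal second-order quantifiers. For limit $\xi$, a $\Pi^1_\xi$ formula is a conjunction $\bigwedge_{\zeta<\xi}\varphi_\zeta$ with finitely many free second-order variables in which each $\varphi_\zeta$ is $\Pi^1_\zeta$. The $\Sigma^1_\xi$ formulas are defined dually. If $\mu>\xi$ is inaccessible, all of these formulas are elements of $V_\mu$.

A \emph{$\Pi^1_\xi$ statement} is a pair $(R,\varphi)$, where $R\subseteq W_A$ and $\varphi$ is a $\Pi^1_\xi$ sentence. It \emph{holds at} $x\in P_A\cup\{A\}$ if $x\cap\kappa=\kappa_x$ and $(W_x,\in,R\cap W_x)\models\varphi$. For good $x$ and $\xi<\kappa_x$, a set $X\subseteq P_x$ is \emph{$\Pi^1_\xi$-indescribable at $x$} if every $\Pi^1_\xi$ statement that holds at $x$ holds at some point of $X$. The remaining subsets of $P_x$ form the ideal $\Pi^1_\xi(\kappa_x,x)\supseteq I_{\kappa_x,x}$. As usual, these ideals increase with $\xi$, and finitely many predicates may be used in place of $R$. We abbreviate $\Pi^1_\xi(\kappa,A)$ by $J_\xi$.

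\begin{lemma}\label{lemma_up}
A $\Pi^1_\xi$ statement which holds at every point of a set $H\in J_\xi^+$ holds at $A$.
\end{lemma}

\begin{proof}
Suppose it fails at $A$. If $\xi=0$, reflect its negation to a point of $H$. If $\xi=\zeta+1$, add counterexamples to its leading quantifiers as predicates, and reflect the $\Pi^1_\zeta$ sentence saying that they are counterexamples. If $\xi$ is a limit, pass to a false conjunct and use induction. In each case the statement fails at some point of $H$.
\end{proof}

\subsection{Iterated operators and local counterexamples}

Fix $\O\in\{\I,\R\}$, an ordinal $\alpha<|A|^+$ and an ordinal-valued function $e$ on $A$ with $\alpha\subseteq e[A]$. For $\eta\leq\alpha$ and $x\in P_A$ let
\[f_\eta(x)=\ot(\eta\cap e[x]).\]
This is the familiar representation of the canonical function of rank $\eta$ (see \cite[Section 2.6]{For}). Any other representative agrees with it on a club, so by Remark \ref{remark_clubs} the choice does not affect Theorems \ref{theorem_reflection} and \ref{theorem_baumgartner}. We need only the evident fact that the ordinals below $f_\eta(x)$ are exactly the $f_\delta(x)$ with $\delta\in\eta\cap e[x]$.

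For good $x\in P_A$ and $\xi<\kappa_x$, say that $X\subseteq P_x$ is \emph{$(\eta,\xi)$-large at $x$} if
\[X\in\O^{f_\eta(x)}(\Pi^1_\xi(\kappa_x,x))^+.\]
By \eqref{eqn_iteration}, this is equivalent to the conjunction of the following conditions.
\begin{enumerate}
\item[(L1)] $X$ is $\Pi^1_\xi$-indescribable at $x$.
\item[(L2)] For all $\delta\in\eta\cap e[x]$, every $\O$-coloring of $X$ has a homogeneous set which is $(\delta,\xi)$-large at $x$.
\end{enumerate}

\begin{lemma}\label{lemma_gluing}
Suppose $K$ is an ideal, $T\in\I(K)^+$ and $\eta\leq\alpha$. For each good $x\in T$, suppose that $\xi_x<\kappa_x$ and that $X_x\subseteq P_x$ is not $(\eta,\xi_x)$-large at $x$. Then there is a set $H\subseteq T$ in $K^+$, consisting of good points, on which $\xi_x$ has a constant value $\xi$, and such that one of the following holds for $X=\bigcup_{x\in H}X_x$.
\begin{enumerate}
\item[(a)] Some $\Pi^1_\xi$ statement holds at every point of $H$ and at no point of $X$.
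\item[(b)] There are $\delta<\eta$ and an $\O$-coloring $d$ of $X$ such that, for every $x\in H$, no $d$-homogeneous subset of $X\cap P_x$ is $(\delta,\xi)$-large at $x$.
\end{enumerate}
Moreover, $H$ can be taken to be homogeneous for any given list $c$ on $T$.
\end{lemma}

\begin{proof}
For each good $x\in T$ we record why $X_x$ is not large, using some $t_x\in W_x$ and $R_x\subseteq W_x$.

If (L1) fails, choose a $\Pi^1_{\xi_x}$ statement $(R_x,\varphi_x)$ with $R_x\subseteq W_x$ which holds at $x$ and at no point of $X_x$. Let $t_x=(0,\xi_x,\varphi_x)$.

Otherwise (L2) fails. Choose $a_x\in x$ with $e(a_x)<\eta$ and an $\O$-coloring $d_x$ of $X_x$ with no homogeneous set that is $(e(a_x),\xi_x)$-large at $x$. Let $t_x=(1,\xi_x,a_x)$. Let $R_x$ be the graph of $d_x$ if $\O=\R$, and the relation $\{(y,z)\st z\in d_x(y)\}$ if $\O=\I$.

By Lemma \ref{lemma_coherence}, the four sequences with entries $\{t_x\}$, $R_x$, $X_x$ and $c(x)$ cohere on a set $H\subseteq T$ in $K^+$ consisting of good points. In particular, $H$ is homogeneous for $c$, and $X\cap P_x=X_x$ for $x\in H$. If $y\prec x$ are in $H$, then $t_y\in W_x$ and so $t_y=t_x$. Since $H$ is $\prec$-directed, $t_x$ is constant on $H$.

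If its value is $(0,\xi,\varphi)$, then $(\bigcup_{x\in H}R_x,\varphi)$ witnesses (a), because each $y\in X$ lies in $X_x$ for some $x\in H$, and then $W_y\subseteq W_x$. If its value is $(1,\xi,a)$, then $d_x$ extends $d_y$ whenever $y\prec x$ are in $H$, so $\delta=e(a)$ and $d=\bigcup_{x\in H}d_x$ witness (b).
\end{proof}

\subsection{The hierarchy theorems}

For $\xi<\kappa$, $\eta\leq\alpha$ and $X\subseteq P_A$, let
\[\Tr^\xi_\eta(X)=\{x\in P_A\st x\text{ is good, }\kappa_x>\xi\text{ and }X\cap P_x\text{ is $(\eta,\xi)$-large at }x\}.\]
The following result contains \cite[Theorem 3.13]{CW}.

\begin{theorem}\label{theorem_reflection}
Suppose $\O\in\{\I,\R\}$, $\xi<\kappa$ and $\eta\leq\alpha<|A|^+$. If $X\in\O^\eta(J_\xi)^+$, then $\Tr^\xi_\eta(X)$ belongs to $\I^{\eta+1}(J_\xi)^*$, and hence to $\O^{\eta+1}(J_\xi)^*$.
\end{theorem}

\begin{proof}
The last clause follows from Lemma \ref{lemma_comparison}. We argue by induction on $\eta$. If the conclusion fails, then
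\[T=\{x\in P_A\setminus\Tr^\xi_\eta(X)\st\kappa_x>\xi\}\in\I^{\eta+1}(J_\xi)^+.\]
Apply Lemma \ref{lemma_gluing} with $K=\I^\eta(J_\xi)$, $\xi_x=\xi$ and $X_x=X\cap P_x$ to obtain $H$. Since $H$ is unbounded, $\bigcup_{x\in H}X_x$ is the given set $X$.

Both $H$ and $X$ are in $J_\xi^+$. A statement as in (a) would therefore hold at $A$, by Lemma \ref{lemma_up}, and then at a point of $X$. So we have $\delta<\eta$ and $d$ as in (b). As $X\in\O^{\delta+1}(J_\xi)^+$, there is a $d$-homogeneous set $Y\in\O^\delta(J_\xi)^+$. As $H\in\I^{\delta+1}(J_\xi)^+$, the inductive hypothesis yields some $x\in H\cap\Tr^\xi_\delta(Y)$. Now $Y\cap P_x$ contradicts (b).
\end{proof}

To deduce properness we take the same route as \cite[Theorem 5.2]{Feng} and \cite[Lemmas 3.10 and 3.12]{CW}, starting with the fact that a set with a large trace is large.

\begin{lemma}\label{lemma_trace}
If $\Tr^\xi_\eta(X)\in\I^\eta(J_\xi)^+$, then $X\in\O^\eta(J_\xi)^+$.
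\end{lemma}

\begin{proof}
We use induction on $\eta$. A $\Pi^1_\xi$ statement that holds at $A$ holds at some $x\in\Tr^\xi_\eta(X)$, and hence at a point of $X\cap P_x$. Thus $X\in J_\xi^+$.

Let $\delta<\eta$ and let $d$ be an $\O$-coloring of $X$. The set $T=\{x\in\Tr^\xi_\eta(X)\st\delta\in e[x]\}$ differs from $\Tr^\xi_\eta(X)$ by a bounded set, so it is in $\I^{\delta+1}(J_\xi)^+$. For $x\in T$, use (L2) to choose a $d$-homogeneous $Y_x\subseteq X\cap P_x$ which is $(\delta,\xi)$-large at $x$. By Lemma \ref{lemma_coherence}, these sets cohere on some $H\in\I^\delta(J_\xi)^+$. Their union $Y=\bigcup_{x\in H}Y_x$ is $d$-homogeneous, because each of its finite subsets is contained in a single $Y_x$. Since $H\subseteq\Tr^\xi_\delta(Y)$, the inductive hypothesis gives $Y\in\O^\delta(J_\xi)^+$. By \eqref{eqn_iteration}, $X\in\O^\eta(J_\xi)^+$.
\end{proof}

\begin{corollary}\label{corollary_proper}
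Suppose $\O\in\{\I,\R\}$, $\xi<\kappa$ and $\alpha<|A|^+$. If $P_A\notin\O^\alpha(J_\xi)$, then $\O^\alpha(J_\xi)\subsetneq\O^{\alpha+1}(J_\xi)$.
\end{corollary}

\begin{proof}
By Theorem \ref{theorem_reflection}, the set $N=P_A\setminus\Tr^\xi_\alpha(P_A)$ is in $\O^{\alpha+1}(J_\xi)$. We show that $N\notin\O^\alpha(J_\xi)$ by induction on $\kappa$, simultaneously for all $A$, $\alpha$ and $e$ satisfying the hypotheses.

Let $x\in\Tr^\xi_\alpha(P_A)$, and let $\pi$ be the transitive collapse of $e[x]$. The hypotheses hold with $(\kappa_x,x,f_\alpha(x),\pi\circ e\restrict x)$ in place of $(\kappa,A,\alpha,e)$. For $y\prec x$ we have $\ot(f_\alpha(x)\cap\pi[e[y]])=f_\alpha(y)$, so the version of $N$ defined from these data is $N\cap P_x$. By the inductive hypothesis, $x\in\Tr^\xi_\alpha(N)$.

Thus $P_A=N\cup\Tr^\xi_\alpha(N)$. If $N$ were in $\O^\alpha(J_\xi)$, then by Lemmas \ref{lemma_trace} and \ref{lemma_comparison} so would be $\Tr^\xi_\alpha(N)$, and hence so would be $P_A$.
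\end{proof}

Our last result is \cite[Theorem 3.15]{CW}, which extends \cite[Theorem 4.1]{Bau75} and its generalizations in \cite{Abe05,CH}. Given a list $c$ on $S$ and $x\in S$, let
\[B^c_x=\{y\in S\cap P_x\st c(y)=c(x)\cap P_y\}.\]
Notice that $B^c_x\cup\{x\}$ is homogeneous for $c$.

\begin{theorem}\label{theorem_baumgartner}
Suppose $\eta\leq\alpha<|A|^+$ and $c$ is a list on $S\subseteq P_A$. Let $Z$ be the set of good $x\in S$ such that
\[B^c_x\in\I^{f_\eta(x)}(\Pi^1_\xi(\kappa_x,x))^+\quad\text{for all }\xi<\kappa_x.\]
Then $S\setminus Z\in\I^{\eta+1}(I_{\kappa,A})$.
\end{theorem}

\begin{proof}
Take $\O=\I$ and argue by induction on $\eta$. Suppose that $T=S\setminus Z$ is in $\I^{\eta+1}(I_{\kappa,A})^+$. For each good $x\in T$, choose $\xi_x<\kappa_x$ such that $X_x=B^c_x$ is not $(\eta,\xi_x)$-large at $x$. Apply Lemma \ref{lemma_gluing} with $K=\I^\eta(I_{\kappa,A})$ to obtain $H$, $\xi$ and $X$, with $H$ homogeneous for $c$.

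Each $y\in H$ lies in $B^c_x$ for any $x\in H$ with $y\prec x$. Hence $\emptyset\neq H\subseteq X$, which rules out (a). So we have $\delta<\eta$ and a list $d$ on $X$ as in (b). Since $H\in\I^{\delta+1}(I_{\kappa,A})^+$, the inductive hypothesis applied to $d\restrict H$ yields an $x\in H$ at which $B^{d\restrict H}_x$ is $(\delta,\zeta)$-large for all $\zeta<\kappa_x$. This is a $d$-homogeneous subset of $X\cap P_x$, and $\xi=\xi_x<\kappa_x$, contradicting (b).
\end{proof}

\begin{remark}\label{remark_hypotheses}
Cody and White focus on inaccessible $\kappa$, with $\kappa\subseteq A$ understood, but they word their results for regular uncountable $\kappa$. This adds only degenerate cases. Suppose $\omega\leq\mu<\kappa\leq 2^\mu$. The statement that a given surjection from the power set of $\mu$ onto $\kappa$ is total does not reflect, so $J_\xi$ is improper, and Theorem \ref{theorem_reflection} and Corollary \ref{corollary_proper} are vacuous. If $\kappa$ is a limit cardinal, take distinct sets $a_\nu\subseteq\mu$ for $\nu<\kappa$. The list $c(x)=\{\{i\}\st i\in a_{\kappa_x}\}$ on $\{x\st\mu\subseteq x\}$ has no unbounded homogeneous set, so Theorem \ref{theorem_baumgartner} is trivial as well. Successor cardinals $\kappa=\mu^+$ must be excluded from that theorem in any case, since no two members of $\{x\in P_\kappa A\st\mu\subseteq x\}$ are $\prec$-related.
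\end{remark}

The proofs above also cover the convention $\Pi^1_{-1}(\kappa,A)=I_{\kappa,A}$. One regards each $w\in P_A$ as a $\Pi^1_{-1}$ statement which holds at $x$ when $w\prec x$, and in Lemma \ref{lemma_gluing} one records such a statement in $t_x$ in place of $\varphi_x$. We have not considered the decompositions of ideals in \cite[Section 3.3]{CW}, on which the hierarchy results do not depend. For an analogue of Theorem \ref{theorem_baumgartner} concerning the Ramsey operator, see Cody, Lambie-Hanson and Zhang \cite[Section 4]{CLHZ}.

\end{document}
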